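# Simultaneous Second-Price Auctions with Subadditive Bidders Are 1/3 Efficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** A simple way to sell many items is to run a separate second-price auction for each. For subadditive bidders who do not overbid, the price of anarchy of this format has been known since 2013 to lie between 2.061 and 4. This paper shows that it is exactly 3 under the weak no-overbidding condition of Feldman, Fu, Gravin, and Lucier. The guarantee holds for Bayes-Nash equilibria with independent valuations, and it is already tight for mixed Nash equilibria with complete information. Under strong no-overbidding, the paper narrows the range to $[3,3.5]$. The analysis separates the rules of the auction from the bidding problem of a single agent, and it gives a tight bound for that problem.

## 1 Introduction

A simple way to sell many items is to run a separate second-price auction for each. An agent whose value is not additive cannot express her preferences in this format, and equilibria can be inefficient. This paper determines how inefficient they can be when valuations are subadditive and agents are restricted not to overbid. The measure used is *robust efficiency*: the worst-case ratio of equilibrium welfare to optimal welfare, which is the reciprocal of the price of anarchy.

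The approach comes from Hartline, Hoy, and Taggart (2023), who analyze single-parameter auctions through threshold bids. They divide the analysis in two. *Competitive efficiency* compares the thresholds of a feasible allocation with the winning bids, and depends only on the allocation rule. *Individual efficiency* compares one agent's value with her utility and her thresholds, and depends only on her bidding problem. This paper carries that division over to combinatorial valuations and second-price payments. Second-price auctions have competitive efficiency 1, so the difficulty is all in the bidding problem.

An example shows where the loss comes from. An agent values a large bundle at 2 and each nonempty proper subset at 1. A rival places a small bid on one random item. Winning the whole bundle would cost almost nothing, but to be sure of it the agent must outbid the rival on every item. These bids add up to more than her value. If she may not overbid, she obtains only about half of the available surplus.

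The main theorem says that no bidding problem is worse. For any subadditive valuation and any distribution of thresholds, weakly non-overbidding bids secure half of the difference between a bundle's value and its expected thresholds. The results for equilibria are as follows.

- Under weak no-overbidding, the robust efficiency is exactly $1/3$. This value is the same for mixed Nash and coarse correlated equilibria with complete information, and for Bayes-Nash equilibria with independent valuations.
- If each item is sold by a threshold auction with competitive efficiency $\mu$, the guarantee is $\mu/(2\mu+1)$. This is tight whenever $1/\mu$ is an integer.
- Under strong no-overbidding, the robust efficiency is between $2/7$ and $1/3$. Both bounds improve on earlier ones, but the exact constant for this variant remains open.

Pure Nash equilibria are known to obtain half of the optimal welfare. The drop to one third is therefore caused by randomized bidding alone. Under weak no-overbidding, uncertainty about valuations causes no further loss.

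### 1.1 Related Work

Christodoulou, Kovács, and Schapira (2008) introduced the study of simultaneous second-price auctions in this form. They proved a price of anarchy of 2 for fractionally subadditive valuations. For subadditive valuations, Bhawalkar and Roughgarden (2011) proved a bound of 2 for pure equilibria. They also showed that the Bayesian price of anarchy is strictly greater than 2 and at most $2\ln m$ for $m$ items.

The closest work is Feldman, Fu, Gravin, and Lucier (2013). They proved the upper bound of 4 under both weak and strong no-overbidding, and a lower bound of 2.061 under the weak condition. To the author's knowledge, these were the best previous bounds. They also proved a bound of 2 for simultaneous first-price auctions, which Christodoulou, Kovács, Sgouritsa, and Tang (2016) showed to be tight. Roughgarden, Syrgkanis, and Tardos (2017) survey the area, and Kroll, Schäfer, and Tsikiridis (2026) treat agents with budgets.

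Several ingredients below come from this literature.

- Bidding an independent sample of the thresholds is the idea of Feldman et al. (2013). Covering a bundle by two identically distributed sets goes back to Feige (2009).
- Discarding items whose value is below their price appears in Bhawalkar and Roughgarden (2011) and Feldman et al. (2013).
- Charging winning bids to welfare is standard, and is formalized as weak smoothness by Syrgkanis and Tardos (2013).
- Valuations that jump from 1 to 2 on a complete bundle are a common lower-bound device.

The new steps concern sampled bids that overbid. Feldman et al. repair such a bid by discarding items, which leads to the factor 4. Section 4 instead uses the fact that the bid overbids to bound the value it wins, and combines this bound with a splitting argument and a rescaling of the samples.

## 2 Preliminaries

There are $n$ agents and a finite set $M$ of items. Agent $i$ has a valuation $v_i:2^M\to\mathbb R_+$ that is monotone, has $v_i(\emptyset)=0$, and is *subadditive*: $v_i(S\cup S')\le v_i(S)+v_i(S')$. For a vector $z$, write $z(S)=\sum_{j\in S}z_j$. For a number $t$, write $t^+=\max(t,0)$.

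Each agent submits a bid vector $b_i\in\mathbb R_+^M$. Her *threshold* on item $j$ is $p_{ij}=\max_{k\ne i}b_{kj}$. She wins $j$ if she bids above the threshold and loses if she bids below it. Ties are broken by a fixed rule that looks only at the bids on $j$. If she wins the set $W_i$, her utility is $v_i(W_i)-p_i(W_i)$.

**Definition 1.** Fix an agent's valuation $v$ and the distribution of the other agents' bids. A bid vector $b$ is *strongly admissible* if $b(S)\le v(S)$ for all $S$. It is *weakly admissible* if $\mathbb E[b(W)]\le\mathbb E[v(W)]$, where $W$ is the set that $b$ wins.

Strong admissibility implies weak admissibility. Strong and weak no-overbidding restrict agents to the corresponding admissible bids. As in the earlier work, the restriction applies to deviations too.

**Definition 2.** An *equilibrium* is a joint distribution of valuations and bids such that, for every agent $i$:

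1. The other agents' bids are independent of $v_i$.
2. $\mathbb E[b_i(W_i)]\le\mathbb E[v_i(W_i)]$.
3. Conditioned on $v_i$, her expected utility is at least that of every fixed admissible bid.

This includes the no-overbidding Bayes-Nash equilibria with independent valuations. It also includes the no-overbidding mixed Nash, correlated, and coarse correlated equilibria with complete information. One agent's values for different items may be correlated arbitrarily.

Write $\mathrm{Wel}=\mathbb E[\sum_i v_i(W_i)]$. Write $\mathrm{Opt}$ for the expected optimal welfare, which is assumed finite.

## 3 Competitive Efficiency

This section bounds thresholds by welfare. The argument needs little about the auction, so we state it for a wider class.

A *threshold auction* for item $j$ has a downward-closed family of feasible winner sets that contains all singletons. Its allocation rule is deterministic and monotone. Agent $i$ wins above a threshold $p_{ij}$ determined by the other bids on $j$, loses below it, and pays it when she wins. An allocation $(S_1,\dots,S_n)$ is feasible if every item has a feasible set of winners.

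The following definition is that of Hartline, Hoy, and Taggart (2023), with their winner-pays-bid revenue read as the sum of the winning bids.

**Definition 3.** A threshold auction has *competitive efficiency* $\mu>0$ if, for all bids and every feasible winner set $Z$, the winning bids sum to at least $\mu\sum_{i\in Z}p_{ij}$.

The second-price auction has competitive efficiency 1, since $|Z|\le1$ and no threshold exceeds the winning bid. Let $x_{ij}=\mathbb E[p_{ij}]$, and call $x_i(S)$ the *threshold surplus* of $S$ for agent $i$.

**Lemma 4.** *If every item's auction has competitive efficiency $\mu$, then in any equilibrium every feasible allocation satisfies $\mu\sum_i x_i(S_i)\le\mathrm{Wel}$.*

*Proof.* We have
$$\mu\sum_i x_i(S_i)=\sum_j\mathbb E\Big[\mu\sum_{i:\,j\in S_i}p_{ij}\Big]\le\sum_i\mathbb E[b_i(W_i)]\le\mathrm{Wel}.$$
The first inequality applies Definition 3 to each item. The second is condition 2 of Definition 2. ∎

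In particular, all expected thresholds are finite.

## 4 Welfare Analysis

We now consider one agent and drop her index. A *bidding problem* consists of a subadditive valuation $v$ and a distribution of opposing bids, whose threshold vector $p$ has finite mean $x$. The coordinates of $p$ may be correlated. Let $u$ be the supremum of the agent's expected utility over admissible bids.

**Definition 5.** A bidding problem has *individual efficiency $\eta$ at markup $\lambda$* if
$$u\ge\eta\,\big(v(S)-\lambda x(S)\big)\qquad\text{for all }S\subseteq M.$$

An unrestricted agent would have $\eta=\lambda=1$, because she could bid arbitrarily high on $S$. Individual efficiency thus measures the cost of not overbidding against uncertain thresholds.

Section 4.1 bounds this cost. Section 4.2 derives the welfare guarantee, and Section 4.3 shows that it is tight.

### 4.1 Individual Efficiency Analysis

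**Theorem 6.** *Under weak no-overbidding, every bidding problem has individual efficiency $1/2$ at markup 1. That is, $v(S)\le 2u+x(S)$ for all $S$.*

The proof covers $S$ by the winnings of two sampled bids. These bids need not be admissible, so we first develop two upper bounds on the utility of an arbitrary bid.

#### 4.1.1 Bids That May Overbid

We treat ties explicitly. An *acceptance rule* $A$ with bid $b\in\mathbb R_+^M$ specifies for each item an interval $A_j$, which is either $[0,b_j]$ or $[0,b_j)$. The rule is *closed* if all its intervals are of the first kind, and *half-open* if all are of the second. Define
$$W(A,p)=\{j:p_j\in A_j\},\qquad U(A)=\mathbb E\big[v(W(A,p))-p(W(A,p))\big].$$
The *margin* of a bid is the expected excess of its winning bids over its payments:
$$\Delta(b)=\sum_j\Delta_j(b_j),\qquad\Delta_j(t)=\mathbb E[(t-p_j)^+].$$

**Lemma 7.** *Every acceptance rule $A$ with bid $b$ satisfies $U(A)\le\max\{u,\Delta(b)\}$.*

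*Proof.* Consider any actual bid $\hat b$. If it is admissible, its expected utility is at most $u$. Otherwise its expected value is less than its expected winning bids, so its expected utility is less than $\Delta(\hat b)$.

Now choose bids $b^k\to b$. If $A_j$ is empty, let $b^k_j=0$. Otherwise let $b^k_j$ avoid the atoms of $p_j$, approaching $b_j$ from above if $b_j\in A_j$ and from below if not.

Almost surely, $b^k$ wins $\{j:p_j<b^k_j\}$ and possibly some further items at price zero, which cannot lower its utility. For each $p$, the set $\{j:p_j<b_j^k\}$ equals $W(A,p)$ for all large $k$. The lemma follows from dominated convergence and the continuity of $\Delta$. ∎

#### 4.1.2 Bidding the Expected Thresholds

It suffices to prove Theorem 6 for a set $S$ that maximizes $v(S)-x(S)$. Fix such a set. For the rest of Section 4.1, sums range over $j\in S$ and all acceptance intervals outside $S$ are empty. The terms closed and half-open refer to the intervals in $S$. Define
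$$y_j=(p_j-x_j)^+,\qquad Y_j=\mathbb E[y_j].$$
Since $p_j$ has mean $x_j$,
$$\Delta_j(x_j+w)=w+\mathbb E[(p_j-x_j-w)^+].\tag{1}$$
In particular, $\Delta_j(x_j)=Y_j$.

**Lemma 8.** $u\ge\sum_jY_j$.

*Proof.* For $R\subseteq S$, subadditivity and the choice of $S$ give
$$v(R)\ge v(S)-v(S\setminus R)\ge x(R).$$
Bidding $x$ on $S$ and zero elsewhere is therefore strongly admissible. By the same inequality, its realized utility is at least $\sum_j(x_j-p_j)^+$. This has expectation $\sum_jY_j$. ∎

#### 4.1.3 Splitting a Bid

Lemma 7 is weak when the margin is large. The next lemma bounds utility by $2u$ plus a correction for each item, however large the margin is. Define
$$q_j(s)=\Pr[y_j>s],\qquad f_j=1-q_j(0),$$
$$h_j(t)=\max_{0\le r\le q_j(0)}r\,(f_j+t-r),\qquad\rho_j(w)=w\,h_j(q_j(w)).$$
Note that $\rho_j(w)\ge0$ for $w\ge0$. From now on, $p'$ is an independent copy of $p$, and $y'_j=(p'_j-x_j)^+$.

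**Lemma 9.** *Every closed rule $A$ with bid $b$ satisfies*
$$U(A)\le2u+\sum_j\rho_j\big((b_j-x_j)^+\big).$$

*Proof.* Let $A'$ be the closed rule with bid $b'_j=\min(b_j,p'_j)$. Let $A''$ be the half-open rule with bid $b''_j=p_j\mathbf 1\{p_j\le b_j\}$. Then $A'$ is independent of $p$, and $A''$ is independent of $p'$. The sets
$$W(A',p)=\{j:p_j\le b_j,\ p_j\le p'_j\},\qquad W(A'',p')=\{j:p'_j<p_j\le b_j\}$$
partition $W(A,p)$. Their payments satisfy
$$p(W(A,p))=p(W(A',p))+p'(W(A'',p'))+\sum_j(b''_j-p'_j)^+.$$
We obtain the following inequalities, justified below:
$$\begin{aligned}
U(A)&\le\mathbb E[U(A')]+\mathbb E[U(A'')-\Delta(b'')]\\
&\le2u+\mathbb E[(\Delta(b')-u)^+]-\mathbb E[\min\{u,\Delta(b'')\}]\\
&\le2u+\sum_j\Big(\mathbb E[(\Delta_j(b'_j)-Y_j)^+]-\mathbb E[\min\{Y_j,\Delta_j(b''_j)\}]\Big).
\end{aligned}$$
The first line is subadditivity. The second applies Lemma 7 to each realization of $A'$ and $A''$. The third uses Lemma 8 to replace $u$ by $\sum_jY_j$ inside the expectations, and then bounds item by item.

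It remains to bound one summand, so drop the index $j$. If $b\le x$, the first expectation is zero and the summand is at most $0=\rho(0)$.

Suppose $b=x+w$ with $w>0$. Since $\Delta(x+t)-Y=\int_0^t(1-q(s))\,ds$ for $t\ge0$, the first expectation equals $\int_0^w(1-q(s))\,q(s)\,ds$. The event $x<p\le x+w$ has probability $q(0)-q(w)$, and on it $\Delta(b'')\ge Y$. Also $Y\ge\int_0^wq(s)\,ds$. The summand is therefore at most
$$\int_0^wq(s)\big(1-q(s)-q(0)+q(w)\big)\,ds=\int_0^wq(s)\big(f+q(w)-q(s)\big)\,ds\le w\,h(q(w)).\qquad∎$$

The corrections will be paid for by savings in payments. Let $c=1-1/\sqrt2>0.2928$, and define
$$e_j=c\;\mathbb E\big[y_j\,\mathbf 1\{p'_j<x_j+y_j/\sqrt2\}\big].$$

**Lemma 10.** $\mathbb E[\rho_j(\sqrt2\,y_j)]\le e_j$.

*Proof.* Drop the index and write $q_0=q(0)$. If $Y=0$, both sides vanish, so assume $Y>0$. Let
$$K=\mathbb E[\sqrt2\,y\,q(\sqrt2\,y)]=\mathbb E[\sqrt2\,y'\,\mathbf 1\{\sqrt2\,y'<y\}].$$
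Then
$$K\le\mathbb E[y\,\mathbf 1\{0<\sqrt2\,y'<y\}]\le q_0Y,$$
so $\theta=K/(q_0Y)$ lies in $[0,1]$. Separating the cases $y'=0$ and $y'>0$ in the definition of $e$ gives
$$e\ge c\,(fY+K)=cY(f+\theta q_0).$$

The function $h$ is a maximum of affine functions, so on $[0,q_0]$ it lies below its chord. Hence
$$\mathbb E[\rho(\sqrt2\,y)]\le Y\big((\sqrt2-\theta)\,h(0)+\theta\,h(q_0)\big).$$
Both bounds are affine in $\theta$, and it suffices to compare them at the endpoints.

At $\theta=0$ we need $\sqrt2\,h(0)\le cf$. The quadratic form $r^2-0.82\,rf+0.18f^2$ is nonnegative. For $r\le q_0$ this gives
$$r(f-r)\le0.18\,f(f+r)\le0.18f.$$
The claim follows because $0.18\sqrt2<c$.

At $\theta=1$ we need $(\sqrt2-1)\,h(0)+h(q_0)\le c$. Here $h(q_0)=\max_{r\le q_0}r(1-r)$.

- If $f\le0.6$, then $h(0)\le f^2/4\le0.09$ and $h(q_0)\le0.25$. The left side is below $0.288$.
- If $f>0.6$, then $h(q_0)\le0.24$ and $h(0)\le\max_r r(1-2r)=1/8$. The left side is below $0.292$. ∎

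#### 4.1.4 Two Rescaled Samples

*Proof of Theorem 6.* Stretch each threshold above its mean by the increasing bijection
$$\varphi_j(t)=\begin{cases}t&t\le x_j,\\x_j+\sqrt2\,(t-x_j)&t>x_j.\end{cases}$$
For a vector $z$, let $A^\uparrow(z)$ be the closed rule with bid $\varphi(z)$. Let $A^\downarrow(z)$ be the half-open rule with bid $\varphi^{-1}(z)$. Denote their margins by $\Delta^\uparrow(z)$ and $\Delta^\downarrow(z)$.

The two bids agree on items with $z_j\le x_j$. On every other item they equal $x_j+2w$ and $x_j+w$ for some $w>0$. By (1), it follows that $\Delta^\uparrow(z)\le2\Delta^\downarrow(z)$.

We claim that for every $z$,
$$U(A^\uparrow(z))+U(A^\downarrow(z))-\Delta^\downarrow(z)\le2u+\sum_j\rho_j\big(\sqrt2\,(z_j-x_j)^+\big).\tag{2}$$
If $\Delta^\downarrow(z)\ge u$, then Lemma 7 gives $U(A^\downarrow(z))\le\Delta^\downarrow(z)$, and Lemma 9 bounds the remaining term. If $\Delta^\downarrow(z)<u$, then Lemma 7 gives $U(A^\downarrow(z))\le u$ and
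$$U(A^\uparrow(z))\le\max\{u,2\Delta^\downarrow(z)\}\le u+\Delta^\downarrow(z).$$
So (2) holds in both cases.

Now consider the sets
$$W^\uparrow=W(A^\uparrow(p'),p),\qquad W^\downarrow=W(A^\downarrow(p),p').$$
For each item, exactly one of $p_j\le\varphi_j(p'_j)$ and $p'_j<\varphi_j^{-1}(p_j)$ holds. The two sets therefore partition $S$, and $v(S)\le v(W^\uparrow)+v(W^\downarrow)$. Since $p_j=\varphi_j^{-1}(p_j)+c\,y_j$,
$$p(S)=p(W^\uparrow)+p'(W^\downarrow)+\sum_j\big(\varphi_j^{-1}(p_j)-p'_j\big)^++c\sum_{j\in W^\downarrow}y_j.$$
The last two terms have expectations $\mathbb E[\Delta^\downarrow(p)]$ and $\sum_je_j$. Consequently,
$$\begin{aligned}
v(S)-x(S)&\le\mathbb E\big[U(A^\uparrow(p))+U(A^\downarrow(p))-\Delta^\downarrow(p)\big]-\sum_je_j\\
&\le2u+\sum_j\big(\mathbb E[\rho_j(\sqrt2\,y_j)]-e_j\big)\\
&\le2u.
\end{aligned}$$
The first line uses that $p$ and $p'$ are independent and identically distributed. The second is (2), and the third is Lemma 10. ∎

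### 4.2 Performance Guarantees

The two efficiencies combine into a welfare bound.

**Theorem 11.** *Suppose every item's auction has competitive efficiency $\mu$. Consider an equilibrium in which every bidding problem has individual efficiency $\eta$ at markup $\lambda$. Then*
$$\mathrm{Opt}\le\Big(\frac1\eta+\frac\lambda\mu\Big)\mathrm{Wel}.$$

*Proof.* By condition 1 of Definition 2, agent $i$ faces the same distribution of opposing bids for every valuation $v_i$. In particular, her expected thresholds are always $x_i$. By condition 3, her conditional expected utility $\bar u_i(v_i)$ satisfies
$$v_i(S)\le\bar u_i(v_i)/\eta+\lambda x_i(S)\qquad\text{for all }S.$$

Fix a valuation profile and an optimal allocation $(S_i^*)$ for it. Summing over agents and applying Lemma 4 gives
$$\sum_iv_i(S_i^*)\le\frac1\eta\sum_i\bar u_i(v_i)+\frac\lambda\mu\,\mathrm{Wel}.$$
Take expectations. Payments are nonnegative, so the total expected utility is at most $\mathrm{Wel}$. ∎

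Combining this with Theorem 6 yields the main guarantee.

**Corollary 12.** *Under weak no-overbidding, simultaneous threshold auctions with competitive efficiency $\mu$ have robust efficiency at least $\mu/(2\mu+1)$ for subadditive agents. For second-price auctions this is $1/3$.*

### 4.3 Lower Bounds

The next example matches Corollary 12 with six agents and complete information.

**Example 13.** Fix $\varepsilon\in(0,1)$ and an integer $L\ge4/\varepsilon^2$. There are two *main agents*, $i=1,2$. For each $i$ there is an item $a_i$ and a set $G_i$ made of two blocks of $L$ items. All these items are distinct.

Let $g_i(S)$ be 0 if $S$ misses $G_i$, 2 if $S$ contains $G_i$, and 1 otherwise. Main agent $i$ has valuation
$$v_i(S)=\max\big\{\mathbf 1\{a_i\in S\},\ \mathbf 1\{a_{3-i}\in S\}+g_i(S)\big\}.$$
This is subadditive, because $g_i$ is subadditive and sums and maxima preserve subadditivity. Each of the four blocks also has a *small agent*, who has value $\varepsilon$ for any set that meets her block and zero otherwise.

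Main agent $i$ bids 1 on $a_i$. Each small agent independently picks a uniformly random item of her block and bids $\varepsilon$ on it. All other bids are zero.

**Proposition 14.** *Example 13 is a mixed Nash equilibrium under both weak and strong no-overbidding. Its welfare is $2+4\varepsilon$, and $\mathrm{Opt}\ge6$.*

*Proof.* All the bids are strongly admissible, so it suffices to rule out weakly admissible deviations. Each small agent obtains her maximum value for free and cannot improve. Each main agent has value and utility exactly 1, however ties at zero are broken.

Consider a weakly admissible deviation by main agent $i$. Suppose it bids at least $\varepsilon$ on $N$ items of one block of $G_i$. It always wins at least $N-1$ of them, and her value never exceeds 3. Admissibility gives $(N-1)\varepsilon\le3$, so $N\le4/\varepsilon$.

For each of her two blocks, consider the event that she wins the item chosen by its small agent. These two events are independent. Their probabilities $r_1,r_2$ are at most $4/(\varepsilon L)\le\varepsilon$. Each event costs her $\varepsilon$, and she wins all of $G_i$ only if both occur. Winning $a_{3-i}$ adds at most 1 to her value and costs 1. Her expected utility is therefore at most
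$$1+r_1r_2-\varepsilon(r_1+r_2)\le1.$$

The profile is thus an equilibrium, with welfare $2+4\varepsilon$. Giving $\{a_{3-i}\}\cup G_i$ to each main agent $i$ yields welfare 6. ∎

Letting $\varepsilon\to0$ and applying Corollary 12 proves the main result.

**Theorem 15.** *For subadditive agents under weak no-overbidding, the robust efficiency of simultaneous second-price auctions is exactly $1/3$. This holds for mixed Nash, correlated, and coarse correlated equilibria with complete information, and for Bayes-Nash equilibria with independent valuations.*

The example extends to $\mu=1/k$ for every integer $k$. Use $k+1$ main agents and take $L\ge(k+3)/\varepsilon^2$. Item $a_i$ may go to any one agent, or to any set of main agents other than $i$. The feasible set with the highest total bid wins. No threshold exceeds the winning total, and feasible sets have size at most $k$, so this auction has competitive efficiency $1/k$.

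In $v_i$, replace $\mathbf 1\{a_{3-i}\in S\}$ by $\sum_{l\ne i}\mathbf 1\{a_l\in S\}$. Each such $a_l$ has threshold 1 for agent $i$, so the same proof shows that the bids form an equilibrium. Each main agent has value 1 in equilibrium and can be given value $k+2$. The ratio tends to $1/(k+2)=\mu/(2\mu+1)$.

## 5 Beyond Weak No-Overbidding

Under strong no-overbidding, a bid can be inadmissible because of a bundle that it rarely wins, and the proof of Lemma 7 no longer applies. This section uses a different deviation. It raises a sampled bid gradually, drops items when they would violate admissibility, and stops at a random time.

**Theorem 16.** *Under strong no-overbidding, every bidding problem has individual efficiency $1/2$ at markup $3/2$.*

We first define the path of bids for one item. Fix $\varepsilon>0$. For $t>-\varepsilon$, let
$$P_j(t)=\mathbb E[p_j\mathbf 1\{p_j\le t\}],\qquad H_j(t)=\exp\int_0^t\frac{ds}{s+\varepsilon-P_j(s)}.$$
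The denominator equals $s+\varepsilon$ for $s\le0$, and it lies in $[\varepsilon,s+\varepsilon]$ for $s\ge0$. So $H_j$ is an increasing, locally bi-Lipschitz bijection from $(-\varepsilon,\infty)$ onto $(0,\infty)$. For $z\ge0$ and $\sigma\in(0,1]$, define
$$\beta_j(z,\sigma)=H_j^{-1}\Big(\frac{H_j(z)}{2\sigma}\Big).$$
As $\sigma$ falls from 1 to 0, this increases continuously to infinity. It equals $z$ at $\sigma=1/2$.

**Lemma 17.** *For all $z\ge0$ and $\sigma\in(0,1]$,*
$$\sigma\,\beta_j(z,\sigma)^++\int_\sigma^1P_j(\beta_j(z,\tau))\,d\tau\le\tfrac12\big(z+\varepsilon+\mathbb E[p_j\mathbf 1\{p_j<z\}]\big).$$

*Proof.* Write $\beta(\sigma)=\beta_j(z,\sigma)$. Since $\beta>-\varepsilon$, the left side is at most
$$C(\sigma)=\sigma(\beta(\sigma)+\varepsilon)+\int_\sigma^1P_j(\beta(\tau))\,d\tau.$$
The definition of $\beta$ gives $\sigma\beta'=-(\beta+\varepsilon-P_j(\beta))$ almost everywhere. So the locally Lipschitz function $C$ is constant.

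Evaluate it at $\sigma=1/2$. For $\tau>1/2$ we have $\beta(\tau)<z$, so the integrand is at most $\mathbb E[p_j\mathbf 1\{p_j<z\}]$. This gives the stated bound. ∎

*Proof of Theorem 16.* Fix any set $S$. Draw an independent copy $p'$ of $p$ and an independent uniform $\sigma\in(0,1)$. Let
$$Q=\{j\in S:\beta_j(p'_j,\sigma)>p_j\},\qquad Q'=\{j\in S:\beta_j(p_j,1-\sigma)>p'_j\}.$$
These sets are identically distributed. For $\sigma\ne1/2$,
$$H_j(\beta_j(p'_j,\sigma))\,H_j(\beta_j(p_j,1-\sigma))=\frac{H_j(p_j)H_j(p'_j)}{4\sigma(1-\sigma)}>H_j(p_j)H_j(p'_j),$$
so every item of $S$ is in $Q$ or $Q'$. Subadditivity gives $\mathbb E[v(Q)]\ge v(S)/2$.

We next make the bids admissible. Fix $p'$ and write $b_j(\tau)=\beta_j(p'_j,\tau)^+$. Start with all of $S$ active, and lower $\tau$ from 1 to 0. Whenever a nonempty active set $R$ has $v(R)\le\sum_{j\in R}b_j(\tau)$, remove it and record $\tau_j=\tau$ for each $j\in R$. The bids are continuous and unbounded, so every item is eventually removed.

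The deviation bids $b_j(\sigma)$ on the items with $\tau_j<\sigma$, and zero elsewhere. It is strongly admissible by construction. By subadditivity, the removed items together have value at most $\sum_{j:\,\tau_j\ge\sigma}b_j(\tau_j)$. The deviation wins every active item of $Q$. Its expected payment on an active item is at most $P_j(\beta_j(p'_j,\sigma))$. Thus
$$u\ge\mathbb E_p[v(Q)]-\sum_{j:\,\tau_j\ge\sigma}b_j(\tau_j)-\sum_{j:\,\tau_j<\sigma}P_j(\beta_j(p'_j,\sigma)).$$

Averaged over $\sigma$, the amount subtracted for item $j$ is the left side of Lemma 17 at $(p'_j,\tau_j)$. By symmetry,
$$\mathbb E[p_j\mathbf 1\{p_j<p'_j\}]\le\tfrac12\,\mathbb E[\min(p_j,p'_j)]\le x_j/2.$$
Averaging over $p'$ therefore gives
$$u\ge\tfrac12v(S)-\tfrac34x(S)-\tfrac12\varepsilon|S|.$$
Let $\varepsilon\to0$. ∎

Theorem 11 and Proposition 14 now give the following.

**Corollary 18.** *For subadditive agents under strong no-overbidding, the robust efficiency of simultaneous second-price auctions is at least $2/7$ and at most $1/3$.*

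## References

Bhawalkar, K. and Roughgarden, T. (2011). Welfare guarantees for combinatorial auctions with item bidding. In *SODA*.

Christodoulou, G., Kovács, A., and Schapira, M. (2008). Bayesian combinatorial auctions. In *ICALP*.

Christodoulou, G., Kovács, A., Sgouritsa, A., and Tang, B. (2016). Tight bounds for the price of anarchy of simultaneous first-price auctions. *ACM Transactions on Economics and Computation*, 4(2).

Feige, U. (2009). On maximizing welfare when utility functions are subadditive. *SIAM Journal on Computing*, 39(1):122–142.

Feldman, M., Fu, H., Gravin, N., and Lucier, B. (2013). Simultaneous auctions are (almost) efficient. In *STOC*, pages 201–210.

Hartline, J., Hoy, D., and Taggart, S. (2023). Robust analysis of auction equilibria. arXiv preprint.

Kroll, T., Schäfer, G., and Tsikiridis, A. (2026). Tight liquid welfare guarantees for auctions with budgets. arXiv:2609.39532.

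Roughgarden, T., Syrgkanis, V., and Tardos, É. (2017). The price of anarchy in auctions. *Journal of Artificial Intelligence Research*, 59.

Syrgkanis, V. and Tardos, É. (2013). Composable and efficient mechanisms. In *STOC*, pages 211–220.
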